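\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\core}{\mathfrak c}
\newcommand{\kbnd}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Beads, $k$-tableaux and the $k$-Young lattice]
{Beads on $k+1$-cores, $k$-tableaux, and chains in the $k$-Young lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe and Morse proved that the chains of $k$-bounded partitions generated by the $k$-Pieri rule are in bijection with semi-standard tableaux on $k+1$-cores, weighted by their numbers of distinct residues. We give a short proof that treats a whole horizontal strip at a time. It rests on a recursion for the rows of a core and on an identity expressing the change in the $k$-conjugate across a strip in terms of the contents of that strip. The identity gives a lower bound for the weight of any tableau containing a given core, and the $k$-tableaux are the case of equality. The covering relations of the $k$-Young lattice and its isomorphism with the weak order on affine Grassmannian permutations follow as consequences.
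\end{abstract}

\keywords{cores, abacus, $k$-tableaux, $k$-Schur functions, affine symmetric group}

\maketitle

\section{Introduction}

\subsection{Admissible chains and $k$-tableaux}
Iterating the Pieri rule for Schur functions produces chains of partitions that grow by horizontal strips, and such chains are semi-standard tableaux. For the $k$-Schur functions of Lapointe, Lascoux and Morse \cite{LLM}, the rule takes the form
\begin{equation}\label{pieri}
h_d\, s^{(k)}_\la=\sum_\mu s^{(k)}_\mu\qquad (1\le d\le k).
\end{equation}
The sum is over the partitions $\mu$ with parts at most $k$ such that
\begin{equation}\label{admissible}
\mu/\la \text{ is a horizontal $d$-strip},\qquad
\mu^{\omega_k}/\la^{\omega_k}\text{ is a vertical $d$-strip},
\end{equation}
where $\omega_k$ is the involution known as $k$-conjugation. A pair $\mu,\la$ satisfying \eqref{admissible} is called ``\emph{$d$-admissible}''. The $1$-admissible pairs, written $\la\to_k\mu$, are the covering relations of the ``\emph{$k$-Young lattice}'' $Y^k$.

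In \cite{LM}, Lapointe and Morse found the tableaux that encode chains of admissible pairs. These live on the $k+1$-core $\core(\la)$, the unique one having $\la_i$ hooks of length at most $k$ in row $i$ for every $i$. Let $\alpha=(\alpha_1,\dots,\alpha_t)$ be a composition of $|\la|$. A chain $\emptyset=\la^{(0)},\dots,\la^{(t)}=\la$ is ``\emph{$\alpha$-admissible}'' if each pair $\la^{(j)},\la^{(j-1)}$ is $\alpha_j$-admissible. A ``\emph{$k$-tableau}'' of evaluation $\alpha$ is a semi-standard filling of $\core(\la)$ by $1,\dots,t$ in which the letter $j$ occupies exactly $\alpha_j$ distinct $k+1$-residues. Our purpose is to give a simpler proof of their main result:

\smallskip
\noindent{\bf (Theorem~\ref{main})} {\it Writing $j$ in the cells of $\core(\la^{(j)})/\core(\la^{(j-1)})$ is a bijection from the $\alpha$-admissible chains ending at $\la$ onto the $k$-tableaux of shape $\core(\la)$ and evaluation $\alpha$. In particular, saturated chains in $Y^k$ correspond to standard $k$-tableaux.}
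\smallskip

The companion results of \cite{LM} then take only a few lines each:

\smallskip
\noindent{\bf (Theorem~\ref{covers})} {\it The partitions covering $\la$ in $Y^k$ are obtained by adding a cell to a row in which $\core(\la)$ has the highest addable corner of some residue.}

\smallskip
\noindent{\bf (Theorem~\ref{weak})} {\it $Y^k$ is isomorphic to the weak order on $\tilde S_{k+1}/S_{k+1}$, and standard $k$-tableaux correspond to reduced words.}

\subsection{The method and earlier work}
Theorem~\ref{main} presents two difficulties. Condition \eqref{admissible} has to be translated into a condition on residues. Moreover, the definition of a $k$-tableau requires only its outer shape to be a core, so one must show that the letters $1,\dots,j$ fill a core for every $j$.

The proof in \cite{LM} proceeds one residue at a time. It studies strings of corners and the operators that add them, settles the standard case, decomposes an admissible pair into covers by a case analysis on diagrams, and standardizes $k$-tableaux. The subject has since been recast using cyclically decreasing permutations \cite{Lam,LLMS} and residue tables \cite{K}. However, \cite{LLMS} and the survey in \cite{book} refer to the original work for the combinatorics of these strips on cores, while the definition of $k$-tableaux in \cite[\S 13]{Lam} requires the intermediate shapes to be cores from the outset.

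Our proof of Theorem~\ref{main} uses no decomposition into covers, no standardization and no group action. The first difficulty is resolved by the identity
\[
\mu^{\omega_k}_j-\la^{\omega_k}_j=\chi(a_j\in S)-\chi(a_j+k+1\in S),
\]
where $S$ is the set of contents of the horizontal strip $\core(\mu)/\core(\la)$, and $a_j$ is the content of the square just above column $j$ of $\core(\la)$. Summing over $j$ shows that $|\mu|-|\la|$ is at most the number of residues in the strip, with equality exactly for admissible pairs. The second difficulty is resolved by extending this inequality to arbitrary tableaux and examining the case of equality.

Several ingredients have earlier sources. Beads and gaps are classical \cite{JK}. The recursion in \S\ref{secrows} is a form of M\'esz\'aros's description of $\core$ reported in \cite{book}, and of the dictionary between bounce paths and cores of Blasiak, Morse, Pun and Summers \cite{BMPS}. Formula \eqref{rank} is related to the length formula of Berg, Jones and Vazirani \cite{BJV}, which also selects one row for each residue. Lemma~\ref{slide} is modeled on the anti-Demazure action of a cyclically decreasing permutation and its monotonicity in Bruhat order (see \cite{T} for this action). The action on cores in \S\ref{secweak} goes back to \cite{MM,L}, and its abacus form is described in \cite{BJV}. What we contribute is the column identity and the argument built on it. All that we need from these sources is proved below. We quote only the elementary fact about beads and gaps in \S\ref{secbeads} and, after Theorem~\ref{main} has been proved, two textbook facts on Coxeter groups.

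\section{Definitions}

\subsection{Partitions}
Fix $k\ge1$ and put $n=k+1$. Partitions are padded with zeros, and rows are numbered from the bottom. The square $(i,j)$, in row $i$ and column $j$, has ``\emph{content}'' $j-i$. The ``\emph{residue}'' of an integer is its class modulo $n$, and the residue of a square is that of its content. We write $\Res(\de/\ga)$ for the set of residues of the cells of $\de/\ga$, and $\ga'$ for the conjugate of $\ga$. Intervals are intervals of integers, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false.

A partition is ``\emph{$k$-bounded}'' if its parts are at most $k$. It is a ``\emph{core}'' if it has no hook of length $n$. For a core $\ga$, let $\kbnd(\ga)_i$ be the number of cells in row $i$ with hook length at most $k$, and let $\|\ga\|$ be the total number of such cells. We show in \S\ref{secrows} that $\kbnd$ is a bijection onto the $k$-bounded partitions. Its inverse is denoted $\core$, and the ``\emph{$k$-conjugate}'' of $\la$ is
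\[
\la^{\omega_k}=\kbnd\bigl(\core(\la)'\bigr).
\]
Thus $\la^{\omega_k}$ counts the same cells by columns, and $|\la^{\omega_k}|=|\la|=\|\core(\la)\|$. A pair is ``\emph{admissible}'' if it satisfies \eqref{admissible} for some $d\geq 0$.

\subsection{Beads and gaps}\label{secbeads}
The ``\emph{beads}'' $b_1>b_2>\cdots$ and the ``\emph{gaps}'' $a_1<a_2<\cdots$ of a partition $\ga$ are
\[
b_i=\ga_i-i,\qquad a_j=j-1-\ga'_j .
\]
Every integer is either a bead or a gap, and none is both \cite[I.(1.7)]{M}. Note that $a_j$ is the content of the lowest square of column $j$ outside $\ga$. The difference $b_i-a_j$ is the hook length of $(i,j)$ when $(i,j)\in\ga$, and is negative otherwise. Therefore
\begin{equation}\label{flush}
\ga\text{ is a core}\iff x-n\text{ is a bead whenever $x$ is a bead}.
\end{equation}
Equivalently, $x+n$ is a gap whenever $x$ is a gap.

Let $\de$ be a second partition, whose beads we always denote by $c_i$. Then $\de/\ga$ is a horizontal strip if and only if $\de_{i+1}\le\ga_i\le\de_i$ for all $i$, that is,
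\begin{equation}\label{interlace}
c_{i+1}<b_i\le c_i\qquad\text{for all } i.
\end{equation}
In this case the cells of $\de/\ga$ have distinct contents, which form the set
\begin{equation}\label{contents}
S=\bigcup_i\,(b_i,c_i].
\end{equation}
By \eqref{interlace}, if $x\in S$ then $x$ is a gap of $\ga$ and $x-1$ is a gap of $\de$. Column $j$ meets the strip exactly when $a_j\in S$, so the $j$th gap of $\de$ is $a_j-\chi(a_j\in S)$.

\section{Bijection: cores and bounded partitions, row by row}\label{secrows}

For a sequence $\la$ with entries in $\{0,\dots,k\}$, put $f_\la(i)=i+n-\la_i$. Note that $f_\la(i)>i$.

\begin{proposition}\label{rows}
The map $\kbnd$ is a bijection from cores onto $k$-bounded partitions. The core $\ga=\core(\la)$ is characterized by
\begin{equation}\label{recursion}
\ga_i=\la_i+\ga_{f_\la(i)},\qquad\text{or equivalently}\qquad b_{f_\la(i)}=b_i-n,\qquad\text{for all }i.
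\end{equation}
\end{proposition}

\begin{proof}
The second equation says that $b_i-n$ is a bead and that $[b_i-n,b_i)$ contains $n-\la_i$ beads, hence $\la_i$ gaps. These gaps correspond to the hooks of length at most $k$ in row $i$. So a partition $\ga$ satisfies \eqref{recursion} if and only if it is a core with $\kbnd(\ga)=\la$. In that case $f_\la$ is strictly increasing, because the beads strictly decrease, and so $\la$ is a $k$-bounded partition.

Conversely, if $\la$ is a $k$-bounded partition, then \eqref{recursion} has a unique finitely supported solution $\ga$: it vanishes wherever $\la$ does and is computed from the top row down. Since $\la_{i+1}\le\la_i$ and $f_\la(i+1)>f_\la(i)>i$, downward induction gives $\ga_{i+1}\le\ga_i$. Thus $\ga$ is a partition.
\end{proof}

\begin{example}
For $k=4$ and $\la=(4,3,2,2,1,1)$, the values $f_\la(1),\dots,f_\la(6)$ are $2,4,6,7,9,10$. Hence $\core(\la)=(4+5,\,3+2,\,2+1,\,2,\,1,\,1)=(9,5,3,2,1,1)$.
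\end{example}

The hooks of row $i$ involve only the rows from $i$ upward. Deleting the bottom row therefore commutes with $\kbnd$, and hence with $\core$.

\begin{proposition}\label{horizontal}
Let $\ga=\core(\la)$ and $\de=\core(\mu)$. Then $\mu/\la$ is a horizontal strip if and only if $\de/\ga$ is a horizontal strip.
\end{proposition}

\begin{proof}
First, $\core$ preserves containment. Indeed, if $\la\subseteq\mu$ then $f_\la(i)\ge f_\mu(i)$, and by downward induction
\[
\ga_i=\la_i+\ga_{f_\la(i)}\le\mu_i+\ga_{f_\mu(i)}\le\mu_i+\de_{f_\mu(i)}=\de_i .
\]
If $\mu/\la$ is a horizontal strip, then $(\mu_2,\mu_3,\dots)\subseteq\la\subseteq\mu$. Applying $\core$ gives $(\de_2,\de_3,\dots)\subseteq\ga\subseteq\de$, as required.

Conversely, assume \eqref{interlace}. Subtracting $n$ gives $c_{f_\mu(i+1)}<b_{f_\la(i)}\le c_{f_\mu(i)}$. By \eqref{interlace} again, $f_\la(i)$ is the largest index $p$ with $b_{f_\la(i)}\le c_p$. Hence $f_\mu(i)\le f_\la(i)<f_\mu(i+1)$, which reads $\mu_{i+1}\le\la_i\le\mu_i$.
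\end{proof}

\section{Horizontal strips of cores}

Throughout this section, $\ga=\core(\la)$ and $\de=\core(\mu)$ are cores such that $\de/\ga$ is a horizontal strip. Its set of contents is $S$, and the $a_j$ are the gaps of $\ga$.

\begin{lemma}\label{columns}
For every $j\ge1$,
\begin{equation}\label{identity}
\mu^{\omega_k}_j-\la^{\omega_k}_j=\chi(a_j\in S)-\chi(a_j+n\in S).
\end{equation}
Consequently, if $g_r$ denotes the least gap of $\ga$ with residue $r$, then
\begin{equation}\label{rank}
\|\de\|-\|\ga\|=\#\{r: g_r\in S\}\le|\Res(\de/\ga)| .
\end{equation}
\end{lemma}

\begin{proof}
If $a$ is the $j$th gap of a core, then the number of hooks of length at most $k$ in column $j$ is the number of beads in $(a,a+n)$. Both endpoints are gaps, so either may be included. The $j$th gap of $\de$ is $a_j$ or $a_j-1$. In both cases, $\la^{\omega_k}_j$ and $\mu^{\omega_k}_j$ count the beads of $\ga$ and of $\de$ in the \emph{same} interval $[a_j,a_j+n)$. Passing from $\ga$ to $\de$ makes one move of a bead from $x-1$ to $x$ for each $x\in S$. Such a move enters the interval when $x=a_j$ and leaves it when $x=a_j+n$. This proves \eqref{identity}.

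The gaps of residue $r$ are $g_r,g_r+n,g_r+2n,\dots$, and the sum of \eqref{identity} over them telescopes to $\chi(g_r\in S)$. Summing over $r$ gives \eqref{rank}.
\end{proof}

To describe the case of equality, we need the following set.

\begin{definition}
For a set $R$ of residues, $S_R(\ga)$ is the set of gaps $x$ of $\ga$ for which there is a bead $b<x$ of $\ga$ such that every integer in $(b,x]$ has its residue in $R$.
\end{definition}

By \eqref{contents}, any horizontal strip added to $\ga$ with residues in $R$ has all its contents in $S_R(\ga)$. This holds whether or not the resulting shape is a core.

\begin{proposition}\label{strip}
With $R=\Res(\de/\ga)$, the following are equivalent:
\begin{itemize}
\item[(a)] the pair $\mu,\la$ is admissible;
\item[(b)] $\|\de\|-\|\ga\|=|R|$;
\item[(c)] $S=S_R(\ga)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Since $\la^{\omega_k}\subseteq\mu^{\omega_k}$, identity \eqref{identity} shows that a gap $a$ of $\ga$ lies in $S$ whenever $a+n$ does. Hence $g_r\in S$ for every $r\in R$, and \eqref{rank} is an equality.

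(b)$\Rightarrow$(c). Otherwise, let $x$ be the least element of $S_R(\ga)\setminus S$, and let $r\in R$ be its residue. Either $x-1$ is a bead of $\ga$, or it lies in $S_R(\ga)$ and hence in $S$. In both cases $x-1\in[b_i,c_i]$ for some $i$, and $x\notin S$ forces $x-1=c_i$. Since $g_r\le x$, it follows from \eqref{flush} that $g_r-1$ is also a bead of $\de$. Thus $g_r\notin S$, and the inequality in \eqref{rank} is strict, contrary to (b).

(c)$\Rightarrow$(a). Let $a$ be a gap of $\ga$ with $a+n\in S_R(\ga)$, as witnessed by a bead $b$. Then the bead $b-n$ witnesses $a\in S_R(\ga)$. The right side of \eqref{identity} is therefore always $0$ or $1$, so $\mu^{\omega_k}/\la^{\omega_k}$ is a vertical strip. By Proposition~\ref{horizontal}, $\mu/\la$ is a horizontal strip, and both strips have $|\mu|-|\la|$ cells.
\end{proof}

\begin{example}
Let $k=2$, $\ga=(1,1)$ and $\de=(3,1)$. The gaps of $\ga$ are $-2,1,2,3,\dots$, and $S=\{1,2\}$. Identity \eqref{identity} gives the differences $-1,1,1$, in agreement with $\la^{\omega_2}=(2)$ and $\mu^{\omega_2}=(1,1,1)$. The strip has two residues while $\|\de\|-\|\ga\|=1$, and it misses the element $-2$ of $S_R(\ga)$. All three conditions fail.
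\end{example}

\section{Bijection: admissible chains and $k$-tableaux}

We regard a semi-standard tableau with letters $1,\dots,t$ as a sequence of partitions $\emptyset=\nu^{(0)}\subseteq\cdots\subseteq\nu^{(t)}$, where the letter $j$ fills the horizontal strip $\nu^{(j)}/\nu^{(j-1)}$. These partitions need not be cores. To compare them with cores, we remove from a core the largest horizontal strip having residues in a prescribed set.

\begin{lemma}\label{slide}
Let $\de$ be a core and $R$ any set of residues. There is a core $\ga$ such that
\begin{itemize}
\item[(i)] $\de/\ga$ is a horizontal strip with residues in $R$;
\item[(ii)] if $\kappa/\nu$ is any horizontal strip with residues in $R$ and $\de\subseteq\kappa$, then $\ga\subseteq\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an integer $x$ a ``\emph{stop}'' if its residue is not in $R$ or if $x-1$ is a bead of $\de$. Let $b_i$ be the largest stop not exceeding $c_i$. Since $c_{i+1}+1$ is a stop, \eqref{interlace} holds. Thus the $b_i$ are the beads of a partition $\ga$ satisfying (i).

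For (ii), consider the last cell of a nonempty row $i$ of $\ga$. Its content $b_i$ is a stop. So either its residue is not in $R$, or else $b_i=c_{i+1}+1$, in which case $\ga_i=\de_{i+1}$ and the square above it belongs to $\de\subseteq\kappa$. Either way this cell of $\kappa$ is not in the strip $\kappa/\nu$, so it lies in $\nu$.

It remains to check \eqref{flush} for $\ga$. Since $\de$ is a core, $b_i-n$ is a stop and $c_i-n$ is a bead of $\de$. Let $c_p$ be the least bead of $\de$ with $c_p\ge b_i-n$, so that $c_p\le c_i-n$. If $x\in(b_i-n,c_p]$, then $x+n\in(b_i,c_i]$ has its residue in $R$, and $x-1$ is not a bead of $\de$ by the choice of $p$. Hence no such $x$ is a stop, and $b_p=b_i-n$.
\end{proof}

\begin{proposition}\label{bound}
Let $\emptyset=\nu^{(0)}\subseteq\cdots\subseteq\nu^{(t)}$ be a semi-standard tableau, and put $R_j=\Res(\nu^{(j)}/\nu^{(j-1)})$. Every core $\de\subseteq\nu^{(t)}$ satisfies
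\[
\|\de\|\le|R_1|+\cdots+|R_t| .
\]
If equality holds, then $\de=\nu^{(t)}$, every $\nu^{(j)}$ is a core, and $\|\nu^{(j)}\|-\|\nu^{(j-1)}\|=|R_j|$ for all $j$.
\end{proposition}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $\ga$ be the core given by Lemma~\ref{slide} for $\de$ and $R_t$. Then $\ga\subseteq\nu^{(t-1)}$, so \eqref{rank} and the induction hypothesis give
\[
\|\de\|\le\|\ga\|+|\Res(\de/\ga)|\le\|\ga\|+|R_t|\le|R_1|+\cdots+|R_t| .
\]
Suppose that all three inequalities are equalities. By induction, the third gives $\ga=\nu^{(t-1)}$ together with our claims for $j<t$. The first two give $\Res(\de/\ga)=R_t$ and condition (b) of Proposition~\ref{strip}. By condition (c), the contents of $\de/\ga$ exhaust $S_{R_t}(\ga)$. But the horizontal strip $\nu^{(t)}/\ga$ contains $\de/\ga$, and its contents are distinct and lie in $S_{R_t}(\ga)$. Hence $\nu^{(t)}=\de$, and the claim for $j=t$ is (b).
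\end{proof}

For a $k$-bounded partition $\la$ and a composition $\alpha$ of $|\la|$, let $\mathcal D^k_\alpha(\la)$ be the set of $\alpha$-admissible chains ending at $\la$. Let $\mathcal T^k_\alpha(\la)$ be the set of $k$-tableaux of shape $\core(\la)$ and evaluation $\alpha$. No bound on the parts of $\alpha$ is assumed.

\begin{theorem}\label{main}
The map $\Gamma:(\la^{(0)},\dots,\la^{(t)})\mapsto\bigl(\core(\la^{(0)}),\dots,\core(\la^{(t)})\bigr)$ is a bijection from $\mathcal D^k_\alpha(\la)$ onto $\mathcal T^k_\alpha(\la)$.
\end{theorem}

\begin{proof}
For an $\alpha$-admissible chain, $\core(\la^{(j)})/\core(\la^{(j-1)})$ is a horizontal strip by Proposition~\ref{horizontal}, and it has exactly $\alpha_j$ residues by Proposition~\ref{strip}. So $\Gamma$ takes values in $\mathcal T^k_\alpha(\la)$. It is injective because $\core$ is.

Now let $(\nu^{(0)},\dots,\nu^{(t)})\in\mathcal T^k_\alpha(\la)$. Since $\|\core(\la)\|=\alpha_1+\cdots+\alpha_t$, equality holds in Proposition~\ref{bound} for $\de=\core(\la)$. Thus every $\nu^{(j)}$ is a core, and every strip $\nu^{(j)}/\nu^{(j-1)}$ satisfies condition (b) of Proposition~\ref{strip} with $|R|=\alpha_j$. The partitions $\kbnd(\nu^{(j)})$ therefore form an $\alpha$-admissible chain, which $\Gamma$ sends to the given tableau.
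\end{proof}

A ``\emph{standard}'' $k$-tableau of shape $\core(\la)$ is a filling with the letters $1,\dots,|\la|$, strictly increasing along rows and columns, in which equal letters have equal residues. Adjacent cells have different residues, so these are the $k$-tableaux of evaluation $(1,\dots,1)$. This case of Theorem~\ref{main} reads:

\begin{corollary}\label{standard}
$\Gamma$ is a bijection from the saturated chains joining $\emptyset$ to $\la$ in $Y^k$ onto the standard $k$-tableaux of shape $\core(\la)$.
\end{corollary}

\section{Covering relations and the weak order}\label{secweak}

\subsection{The covering relations}
For a residue $r$, let $s_r$ be the permutation of $\Z$ that exchanges $x-1$ and $x$ for every $x$ of residue $r$. A partition has an addable corner of content $x$ when $x-1$ is a bead and $x$ is a gap, and a removable one in the opposite situation. Applying $s_r$ to the beads thus adds all addable corners of residue $r$ and deletes all removable ones. Since $s_r$ commutes with translation by $n$, it sends cores to cores.

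A core cannot have both an addable corner of content $x$ and a removable corner of content $y\equiv x \pmod n$. Indeed, by \eqref{flush}, the bead $y$ and the gap $x$ would force $y<x$, while the bead $x-1$ and the gap $y-1$ would force $x<y$. So on a core, $s_r$ only adds cells, only deletes cells, or does nothing.

\begin{theorem}\label{covers}
Let $\ga=\core(\la)$ and $\de=\core(\mu)$. Then $\la\to_k\mu$ if and only if $\de=s_r\ga\supsetneq\ga$ for some $r$. In that case the cell $\mu/\la$ lies in the highest row containing an addable corner of $\ga$ of residue $r$, which is also the highest row containing a removable corner of $\de$ of residue $r$.
\end{theorem}

\begin{proof}
By Propositions~\ref{horizontal} and \ref{strip}, $\la\to_k\mu$ if and only if $\de/\ga$ is a horizontal strip with a single residue $r$ and with contents $S_{\{r\}}(\ga)$. Consecutive integers have different residues, so $S_{\{r\}}(\ga)$ consists of the contents of the addable corners of residue $r$. This proves the first claim. Since deleting bottom rows commutes with $\core$ and $\kbnd$, the highest row in which $\la$ and $\mu$ differ is the highest row in which $\ga$ and $\de$ differ. This proves the second.
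\end{proof}

\subsection{Bijection: standard $k$-tableaux and reduced words}
We use two standard facts. The permutations $s_0,\dots,s_k$ are Coxeter generators of the affine symmetric group $\tilde S_{k+1}$ (see \cite[\S 8.3]{BB}, with $\Z$ shifted by one). Each left coset of $S_{k+1}=\langle s_1,\dots,s_k\rangle$ has a unique element of minimal length \cite[\S 2.4]{BB}. We identify $\tilde S_{k+1}/S_{k+1}$ with the set of these elements. In the weak order, $\tau$ covers $\sigma$ when $\tau=s_r\sigma$ for some $r$ and $\ell(\tau)=\ell(\sigma)+1$.

\begin{theorem}\label{weak}
The map $\sigma\mapsto\kbnd(\sigma\emptyset)$ is an isomorphism from the weak order on $\tilde S_{k+1}/S_{k+1}$ onto $Y^k$. The standard $k$-tableaux of shape $\sigma\emptyset$ are in bijection with the reduced words of $\sigma$: if the letter $j$ has residue $r_j$, the corresponding word is $r_m\cdots r_1$.
\end{theorem}

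\begin{proof}
The beads of $\emptyset$ are the negative integers, and $S_{k+1}$ preserves this set. Conversely, an element of $\tilde S_{k+1}$ that preserves it also preserves its translate by $n$. Such an element permutes $\{0,\dots,k\}$ and is determined by that permutation, so it lies in $S_{k+1}$. Thus $S_{k+1}$ is the stabilizer of $\emptyset$.

By Theorem~\ref{covers}, each $s_r$ changes $\|\ga\|$ by at most one. Every nonempty core has a removable corner, so some $s_r$ lowers $\|\ga\|$ by one. Hence the shortest words carrying $\emptyset$ to a core $\ga$ have length $\|\ga\|$. It follows that $\sigma\mapsto\sigma\emptyset$ is a bijection from $\tilde S_{k+1}/S_{k+1}$ onto the cores, that $\ell(\sigma)=\|\sigma\emptyset\|$, and that the reduced words of $\sigma$ are exactly the words of this length carrying $\emptyset$ to $\sigma\emptyset$.

Each letter of such a word must raise $\|\cdot\|$ by one. By Theorem~\ref{covers}, these words are therefore the sequences of residues along the saturated chains from $\emptyset$ to $\kbnd(\sigma\emptyset)$, and Corollary~\ref{standard} gives the second claim. Finally, $\tau$ covers $\sigma$ exactly when some reduced word of $\tau$ is a letter followed by a reduced word of $\sigma$. By what we have just shown, this means $\kbnd(\sigma\emptyset)\to_k\kbnd(\tau\emptyset)$.
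\end{proof}

The inverse isomorphism is explicit. By \eqref{recursion}, $\la$ and $\core(\la)$ have the same top row, and its last cell is the highest removable corner of $\core(\la)$. By Theorem~\ref{covers}, deleting this cell from $\la$ is a step down in $Y^k$, effected by the generator indexed by its residue. Iterating, the residues of $\la$, read from right to left in each row starting with the top row, form a reduced word for the permutation corresponding to $\la$.

\section{$k$-tableaux and $k$-Schur expansions}

Iterating \eqref{pieri} expresses $h_\mu$ as a sum of $k$-Schur functions indexed by the endpoints of the $\mu$-admissible chains. By Theorem~\ref{main}, any family with $s^{(k)}_\emptyset=1$ that obeys \eqref{pieri} thus satisfies
\[
h_\mu=\sum_\la\bigl|\mathcal T^k_\mu(\la)\bigr|\,s^{(k)}_\la
\]
for every $k$-bounded $\mu$. Lapointe and Morse showed in \cite{LM} that this system is unitriangular, and used it in \cite{LM2} to characterize the $k$-Schur functions. We close by recovering the unitriangularity.

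\begin{corollary}
Let $\la$ and $\mu$ be $k$-bounded partitions of the same size. Then $\mathcal T^k_\mu(\la)$ is empty unless $\la\unrhd\mu$ in dominance order, and $|\mathcal T^k_\la(\la)|=1$.
\end{corollary}

\begin{proof}
A chain in $\mathcal D^k_\mu(\la)$ is in particular an ordinary semi-standard tableau of shape $\la$ and evaluation $\mu$. Its letters $1,\dots,j$ lie in the first $j$ rows. This forces $\la\unrhd\mu$, and for $\mu=\la$ it leaves only the chain $\la^{(j)}=(\la_1,\dots,\la_j)$.

To see that this chain is admissible, put $\ga=\core(\la^{(j-1)})$ and $\de=\core(\la^{(j)})$. By Proposition~\ref{horizontal}, $\de/\ga$ is a horizontal strip. It has no cells above row $j$, and in row $j$ it has $\la_j$ cells with distinct residues. For $i<j$, equation \eqref{recursion} shows that $(b_i,c_i]$ is the translate by $n$ of $(b_{f_\la(i)},c_{f_\la(i)}]$. By downward induction, the lower rows contribute no new residues. So condition (b) of Proposition~\ref{strip} holds, and Theorem~\ref{main} completes the proof.
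\end{proof}

\end{document}
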